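\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Hone}{Assumption (H1)}
\newtheorem*{Htwo}{Assumption (H2)}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ns}{\mathbb{N}^*}

\begin{document}
\title[Large eigenvalues in quantum Rabi models]{A short proof of the three-term eigenvalue asymptotics in quantum Rabi models}
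\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutet de Monvel and Zielinski found three terms of the large $n$ asymptotics of the $n$-th eigenvalue for the Jacobi matrices of the quantum Rabi model, and for a wider class with periodically modulated diagonal. We give a short self-contained proof of both results. It rests on the Fourier series of a single eigenvector and on van der Corput's lemma. The factor $n^{\varepsilon}$ in the remainder is replaced by $\ln n$, and the smallness condition on the modulation is removed.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The quantum Rabi model}

The quantum Rabi Hamiltonian
\[
H=\hat a^\dagger\hat a+g(\hat a+\hat a^\dagger)\sigma_x+\Delta\sigma_z
\]
couples a two-level system to one mode of radiation. In each of the two parity sectors, $H+1$ is a Jacobi operator on $l^2(\Ns)$,
\begin{equation}\label{J}
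(Jx)(k)=d(k)x(k)+a(k)x(k+1)+a(k-1)x(k-1),\qquad a(0)=x(0)=0,
\end{equation}
whose entries are
\begin{equation}\label{rabi}
d(k)=k+(-1)^k\rho,\qquad a(k)=a_1\sqrt k,
\end{equation}
with $a_1=g$ and $\rho=\pm\Delta$. All Jacobi operators in this paper are self-adjoint on the domain $\{x:\sum k^2\abs{x(k)}^2<\infty\}$, are bounded below, and have compact resolvent (see Section~\ref{sec:Jt}). We write $\lambda_1(J)\le\lambda_2(J)\le\dots$ for the eigenvalues, repeated according to multiplicity.

\begin{theorem}[Quantum Rabi model]\label{thm:1}
Let $a_1>0$ and $\rho\in\R$, and let $J$ be given by \eqref{J} and \eqref{rabi}. Then, as $n\to\infty$,
\[
\lambda_n(J)=n-a_1^2+(-1)^n\rho\,\frac{\cos\bigl(4a_1\sqrt n-\frac\pi4\bigr)}{\sqrt{2\pi a_1}}\,n^{-1/4}+\ord(n^{-1/2}\ln n).
\]
\end{theorem}

With the remainder $\ord(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$, this is the theorem of Boutet de Monvel and Zielinski \cite[Theorem~1.1]{BZ}. Our purpose is to give a simpler proof of it and of its generalization \cite[Theorem~1.2]{BZ}.

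\subsection{Comments}

\subsubsection{}
The approximation $\lambda_n(J)\approx n-a_1^2$ goes back to Schmutz \cite{Schm}. Yanovich \cite{Y} proved it with error $\ord(n^{-1/16})$. The oscillating term was predicted by the approximation of Feranchuk, Komarov and Ulyanenkov \cite{FKU} and of Irish \cite{Ir}.

\subsubsection{}
The proof in \cite{BZ} conjugates truncated versions of $J$ by unitary groups, estimates a trace through a Dyson expansion controlled up to order $n^\varepsilon$, and recovers individual eigenvalues by a Tauberian argument. It relies on the operator calculus of \cite{BZ5}, and it uses \cite{Y} to number the eigenvalues. None of these steps is needed here.

\subsubsection{}
Three-term formulas have since been obtained for the two-photon model by Ianovich \cite{Ia} and by Boutet de Monvel and Zielinski \cite{BZ2}. A model with resonant bias is the subject of \cite{CFZ}, which we have not been able to consult. The method closest to ours that we know is \cite[Theorem~3.3]{Ia}. It gives a second-order formula for a class of bounded perturbations of $\operatorname{diag}(n)$, by means of a similarity transformation, a compactness criterion and Riesz projections. To apply it one must also diagonalize the unperturbed operator exactly and estimate the perturbation in the new basis. For \eqref{rabi} this leads to uniform estimates of Laguerre functions, and for the operators of Section~\ref{sec:type} there is in general no explicit diagonalization.

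\subsubsection{}
We work with one eigenvector and do not diagonalize anything. If the eigenvalue is close to $n$, the recurrence confines the eigenvector to the range $\abs{k-n}\lesssim a(n)$, where $a(k)$ is almost affine. Its Fourier series therefore almost solves a first-order equation on the circle. After multiplication by an explicit phase, the equation reads $-\ii u'+Tu\approx zu$, where $z$ is the shifted eigenvalue and $T$ is a bounded, rapidly oscillating operator. The main point is that $T$ is small as an operator from $H^1$ to $H^{-1/2}$. This forces $u$ to be nearly constant, and averaging the equation then gives $z$.

\subsubsection{}
Several ingredients are borrowed. The affine approximation of $a(k)$ comes from \cite{BZ5,BZ}. The phases in \eqref{Thk} and their treatment at $k=0$ also occur in \cite[Sections~3 and~8]{BZ}, where van der Corput's lemma is used as well. Removing a constant off-diagonal by a phase in Fourier space is the classical solution of the Wannier--Stark ladder \cite{FBF}. Proposition~\ref{prop} is a Feshbach--Schur argument. Identifying the index of an eigenvalue by deformation is standard, and is used for the Rabi model in \cite[Section~4]{BL}.

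\subsection{Quantum Rabi type models}\label{sec:type}

Put $\delta a(k)\coloneqq a(k+1)-a(k)$ and $\delta^2a\coloneqq\delta(\delta a)$.

\begin{Hone}
For some $0<\gamma\le\frac12$, some $c,C>0$ and all $k\ge1$,
\[
ck^\gamma\le a(k)\le Ck^\gamma,\qquad\abs{\delta a(k)}\le Ck^{\gamma-1},\qquad\abs{\delta^2a(k)}\le Ck^{\gamma-2}.
\]
\end{Hone}

\begin{Htwo}
We have $d(k)=k+v(k)$, where $v$ is real and has period $N\ge2$.
\end{Htwo}

Expand $v$ with real coefficients, taking $\tilde\alpha_{N/2}=0$ when $N$ is even:
\[
v(k)=\alpha_0+\sum_{1\le m\le N/2}\Bigl(\alpha_m\cos\tfrac{2m\pi k}N+\tilde\alpha_m\sin\tfrac{2m\pi k}N\Bigr).
\]

\begin{theorem}[Quantum Rabi type models]\label{thm:2}
Let $J$ be given by \eqref{J} and assume \textup{(H1)} and \textup{(H2)}. Then, as $n\to\infty$,
\begin{equation}\label{main}
\lambda_n(J)=n+a(n-1)^2-a(n)^2+\alpha_0+\fr(n)+\ord(n^{-\gamma}\ln n),
\end{equation}
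where, with $\theta_m(n)\coloneqq\frac{2m\pi n}N+2a(n)\delta a(n)\sin\frac{2m\pi}N$,
\begin{equation}\label{r}
\fr(n)\coloneqq\sum_{1\le m\le N/2}\frac{\cos\bigl(4a(n)\sin\frac{m\pi}N-\frac\pi4\bigr)}{\sqrt{2\pi a(n)\sin\frac{m\pi}N}}\bigl(\alpha_m\cos\theta_m(n)+\tilde\alpha_m\sin\theta_m(n)\bigr).
\end{equation}
\end{theorem}

\begin{remark*}
In \cite[Theorem~1.2]{BZ} the remainder is $\ord(n^{-\gamma+\varepsilon})$, and $\max\abs{v-\alpha_0}$ must be less than $\frac12$ if $N=2$ and less than $1/(\pi\sqrt N)$ if $N\ge3$. Since we impose no such condition, Theorem~\ref{thm:1} is the special case $a(k)=a_1\sqrt k$, $N=2$, $\alpha_0=0$, $\alpha_1=\rho$ of Theorem~\ref{thm:2}.
\end{remark*}

Subtracting a constant from $J$, we assume from now on that $\alpha_0=0$. We extend $v$ periodically to $\Z$ and write
\begin{equation}\label{v}
v(k)=\sum_{\omega\in\Omega}c_\omega\eul^{\ii\omega k},\qquad\Omega\coloneqq\{2m\pi/N:1\le m\le N-1\}.
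\end{equation}

\subsection{Plan of the paper}

In Section~\ref{sec:2} we state two lemmas and prove the implications
\[
\text{Lemmas~\ref{lem:T} and~\ref{lem:u}}\implies\text{Proposition~\ref{prop}}\implies\text{Theorems~\ref{thm:1} and~\ref{thm:2}}.
\]
The lemmas are proved in Sections~\ref{sec:3} and~\ref{sec:4}. Besides the Kato--Rellich theorem and the min-max principle, we quote only two textbook facts on oscillatory integrals, stated in Section~\ref{sec:31}.

\subsection{Notations}

We use the following conventions.
\begin{itemize}
\item $\Lambda$ is multiplication by $k$ in $l^2(\Ns)$.
\item $\T=\R/2\pi\Z$ carries the measure $\dd\xi/2\pi$. The scalar product of $L^2(\T)$ is antilinear in the first variable. We set $\hat h(k)\coloneqq\scal{\eul^{\ii k\xi},h}$ and $D\coloneqq-\ii\partial_\xi$.
\item $\norm h_s^2\coloneqq\sum_{k\in\Z}(1+\abs k)^{2s}\abs{\hat h(k)}^2$, and $\norm\cdot$ is the norm of $L^2$ or $l^2$. By the Cauchy--Schwarz inequality,
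\[
\abs{\scal{h_1,h_2}}\le\norm{h_1}_{-1/2}\norm{h_2}_{1/2},\qquad\sup\abs h+\int_0^{2\pi}\abs{h'}\,\dd\xi\le C\norm h_1.
\]
\item For $n\ge3$ we put $\mu\coloneqq n^\gamma$ and $\epsilon_n\coloneqq(\mu^{-1}\ln n)^{1/2}$.
\item The constants $C$ and $n_0$, and those implied by $\ord$, depend only on the sequences $a$ and $v$. In particular they do not depend on $n$ or on the parameter $t$ below.
\end{itemize}

\section{Scheme of the proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:2}
\subsection{Auxiliary operators $J_t$ and $T$}\label{sec:Jt}

Put $W\coloneqq J-\Lambda$ and
\[
J_t\coloneqq\Lambda+tW,\qquad0\le t\le1.
\]
Since $a(k)=\ord(k^{1/2})$ and $v$ is bounded, $W$ is $\Lambda$-bounded with relative bound zero. Hence $J_t$ is self-adjoint on the domain of $\Lambda$, is bounded below, and has compact resolvent. As quadratic forms, $\pm W\le\frac12\Lambda+C\le J_t+2C$. Thus $\pm(J_s-J_t)\le\abs{s-t}(J_t+2C)$, and the min-max principle shows that $t\mapsto\lambda_n(J_t)$ is continuous.

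For $n\ge3$ and $0<t\le1$ we set
\[
A\coloneqq t\,a(n),\qquad B\coloneqq t\,\delta a(n),\qquad\varphi(\xi)\coloneqq-2A\sin\xi+AB\sin2\xi.
\]
By (H1) and $\gamma\le\frac12$,
\begin{equation}\label{AB}
ct\mu\le A\le C\mu,\qquad\abs B\le C/\mu,\qquad\abs{AB}\le C.
\end{equation}
Let $v(n+D)$ be the operator on $L^2(\T)$ that multiplies $\hat h(k)$ by $v(n+k)$, and define
\[
T\coloneqq t\,\eul^{-\ii\varphi}\,v(n+D)\,\eul^{\ii\varphi}.
\]
This operator is self-adjoint and $\norm T\le Ct$. By \eqref{v},
\begin{equation}\label{T}
(Th)(\xi)=t\sum_{\omega\in\Omega}c_\omega\eul^{\ii\omega n}\,\eul^{\ii\varphi(\xi+\omega)-\ii\varphi(\xi)}\,h(\xi+\omega).
\end{equation}
Below, $1$ also denotes the constant function on $\T$.

\subsection{Two lemmas and their consequence}

\begin{lemma}\label{lem:T}
\textup{(a)} For every $h\in C^\infty(\T)$ we have $\norm{Th}_{-1/2}\le C\epsilon_n\norm h_1$.

\textup{(b)} If $t=1$, then $\scal{1,T1}=\fr(n)+\ord(\mu^{-1})$.
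\end{lemma}

\begin{proof}
See Section~\ref{sec:3}.
\end{proof}

\begin{lemma}\label{lem:u}
Let $n\ge n_0$ and $0<t\le1$. Let $\lambda$ be an eigenvalue of $J_t$ such that $z\coloneqq\lambda-n+2AB$ satisfies $\abs z\le\frac12$. Then there is $u\in C^\infty(\T)$ with
\[
\norm u=1,\qquad\norm u_1\le C,\qquad\norm{(D+T-z)u}\le C/\mu.
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:4}.
\end{proof}

\begin{proposition}\label{prop}
Under the assumptions of Lemma~\ref{lem:u}, with $n_0$ large enough,
\[
\abs{z-\scal{1,T1}}\le C\epsilon_n^2\qquad\text{and}\qquad\abs z\le C\epsilon_n.
\]
\end{proposition}

\begin{proof}
Take $u$ from Lemma~\ref{lem:u}. Put $r\coloneqq(D+T-z)u$ and write $u=\hat u(0)+u^\perp$. For $k\ne0$ we have
\[
(k-z)\hat u(k)=\hat r(k)-\widehat{Tu}(k),\qquad\abs{k-z}\ge\tfrac14(1+\abs k).
\]
Therefore Lemma~\ref{lem:T}(a) gives
\[
\norm{u^\perp}_{1/2}\le4\norm{r-Tu}_{-1/2}\le C\epsilon_n.
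\]
In particular $\abs{\hat u(0)}\ge\frac12$ for large $n$. Since $T$ is self-adjoint, the mean value of $r$ is
\[
\hat r(0)=\bigl(\scal{1,T1}-z\bigr)\hat u(0)+\scal{T1,u^\perp}.
\]
Here $\abs{\hat r(0)}\le C/\mu\le C\epsilon_n^2$ and $\abs{\scal{T1,u^\perp}}\le\norm{T1}_{-1/2}\norm{u^\perp}_{1/2}\le C\epsilon_n^2$. This proves the first estimate. The second follows because $\abs{\scal{1,T1}}\le\norm{T1}_{-1/2}\le C\epsilon_n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

The function
\[
z(t)\coloneqq\lambda_n(J_t)-n+2t^2a(n)\delta a(n)
\]
is continuous on $[0,1]$, and $z(0)=0$ because $J_0=\Lambda$. Take $n\ge n_0$ so large that $C\epsilon_n<\frac12$ in Proposition~\ref{prop}. Then $\abs{z(t)}$ never equals $\frac12$, and so $\abs{z(1)}<\frac12$. Proposition~\ref{prop} for $t=1$ and Lemma~\ref{lem:T}(b) now give
\[
\lambda_n(J)=n-2a(n)\delta a(n)+\fr(n)+\ord(n^{-\gamma}\ln n).
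\]
This is \eqref{main}, since
\[
a(n-1)^2-a(n)^2+2a(n)\delta a(n)=2a(n)\,\delta^2a(n-1)+(\delta a(n-1))^2=\ord(n^{2\gamma-2})
\]
and $2\gamma-2\le-\gamma$. Theorem~\ref{thm:2} is proved, and Theorem~\ref{thm:1} is a special case of it.\qed

\section{Proof of Lemma~\ref{lem:T}}\label{sec:3}
\subsection{Oscillatory integrals}\label{sec:31}

We quote two facts from \cite[Chapter~VIII, \S\S1.2 and 1.4]{St}. The first is van der Corput's lemma. Let $\psi$ be real and smooth on a compact interval $I$, and let $b$ be smooth on $I$. Suppose that $\abs{\psi^{(\ell)}}\ge\sigma>0$ on $I$, where either $\ell=2$, or $\ell=1$ and $\psi'$ is monotone. Then, with an absolute constant $C_0$,
\begin{equation}\label{vdc}
\Bigl|\int_I\eul^{\ii\psi}b\,\dd\eta\Bigr|\le C_0\sigma^{-1/\ell}\Bigl(\sup_I\abs b+\int_I\abs{b'}\,\dd\eta\Bigr).
\end{equation}
The second is the behavior of the Bessel function of order zero as $\sigma\to+\infty$:
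\begin{equation}\label{bessel}
\int_0^{2\pi}\eul^{-\ii\sigma\cos\eta}\,\frac{\dd\eta}{2\pi}=\sqrt{\frac2{\pi\sigma}}\cos\Bigl(\sigma-\frac\pi4\Bigr)+\ord(\sigma^{-3/2}).
\end{equation}

To apply them, put $\sigma_\omega\coloneqq4A\sin\frac\omega2$ and $\beta_\omega\coloneqq2AB\sin\omega$. Then
\[
\varphi(\eta+\tfrac\omega2)-\varphi(\eta-\tfrac\omega2)=-\sigma_\omega\cos\eta+\beta_\omega\cos2\eta,
\]
so the substitution $\xi=\eta-\frac\omega2$ in \eqref{T} yields
\begin{equation}\label{Thk}
\widehat{Th}(k)=t\sum_{\omega\in\Omega}c_\omega\eul^{\ii\omega(n+k/2)}\int_0^{2\pi}\eul^{-\ii(\sigma_\omega\cos\eta+k\eta)}\,\eul^{\ii\beta_\omega\cos2\eta}\,h(\eta+\tfrac\omega2)\,\frac{\dd\eta}{2\pi}.
\end{equation}
By \eqref{AB} we have $\abs{\beta_\omega}\le C$ and $\sigma_\omega\ge2\kappa t\mu$, where $\kappa\coloneqq2c\sin\frac\pi N>0$.

\subsection{Proof of (a)}

Let $\abs k\le\kappa t\mu$, so that $\abs k\le\sigma_\omega/2$. Put $\psi(\eta)\coloneqq-\sigma_\omega\cos\eta-k\eta$ and cut $[0,2\pi]$ into eight equal intervals. On each of them $\psi'$ is monotone, and one of $\abs{\cos\eta}$, $\abs{\sin\eta}$ is at least $1/\sqrt2$ throughout. Accordingly, either $\abs{\psi''}\ge\sigma_\omega/\sqrt2$ or $\abs{\psi'}\ge\sigma_\omega/5$ on that interval.

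The amplitude $b(\eta)=\eul^{\ii\beta_\omega\cos2\eta}h(\eta+\frac\omega2)$ satisfies $\sup\abs b+\int_0^{2\pi}\abs{b'}\,\dd\eta\le C\norm h_1$. Hence the integral in \eqref{Thk} is at most $C\sigma_\omega^{-1/2}\norm h_1$ in modulus. This follows from \eqref{vdc} if $\sigma_\omega\ge1$ and is trivial otherwise. Thus
\[
\abs{\widehat{Th}(k)}\le Ct(t\mu)^{-1/2}\norm h_1\le C\mu^{-1/2}\norm h_1\qquad\text{for }\abs k\le\kappa t\mu.
\]
For the remaining $k$ we use Parseval's identity and $\norm T\le Ct$. Altogether,
\[
\norm{Th}_{-1/2}^2\le\frac{C\norm h_1^2}\mu\sum_{\abs k\le\kappa t\mu}\frac1{1+\abs k}+\frac{\norm{Th}^2}{\kappa t\mu}\le C\,\frac{\ln n}\mu\,\norm h_1^2.\tag*{\qed}
\]

\subsection{Proof of (b)}

Take $t=1$, $h=1$ and $k=0$ in \eqref{Thk}. Since $\cos2\eta=1-2\sin^2\eta$, we can write
\[
\eul^{\ii\beta_\omega\cos2\eta}=\eul^{\ii\beta_\omega}+q(\eta)\sin\eta,
\]
where $q$ is smooth and periodic, with $\abs{q'}\le C$. The term containing $q$ contributes $\ord(\mu^{-1})$, by one integration by parts based on $\sin\eta\,\eul^{-\ii\sigma\cos\eta}=(\ii\sigma)^{-1}\partial_\eta\eul^{-\ii\sigma\cos\eta}$. So \eqref{bessel} gives
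\[
\scal{1,T1}=\sum_{\omega\in\Omega}c_\omega\eul^{\ii(\omega n+\beta_\omega)}\,\frac{\cos\bigl(4a(n)\sin\frac\omega2-\frac\pi4\bigr)}{\sqrt{2\pi a(n)\sin\frac\omega2}}+\ord(\mu^{-1}).
\]
For $\omega=2m\pi/N$ we have $\omega n+\beta_\omega=\theta_m(n)$. If $m<N/2$, then $c_\omega=\frac12(\alpha_m-\ii\tilde\alpha_m)$, and the terms with $\omega$ and $2\pi-\omega$ are complex conjugates. If $m=N/2$, then $c_\omega=\alpha_m$ and $\theta_m(n)=\pi n$. The sum therefore equals \eqref{r}.\qed

\section{Proof of Lemma~\ref{lem:u}}\label{sec:4}

Let $J_tw=\lambda w$ with $\norm w=1$. Set $w(k)=a(k)=0$ for $k\le0$, and put $x(j)\coloneqq w(n+j)$. Then, for all $j\in\Z$,
\begin{equation}\label{rec}
\bigl(j+n-\lambda+tv(n+j)\bigr)x(j)+ta(n+j)x(j+1)+ta(n+j-1)x(j-1)=0.
\end{equation}
Note that $\abs{\lambda-n}\le\frac12+2\abs{AB}\le C$.

\subsection{Localization of the eigenvector}

Put $p(j)\coloneqq1+\abs j/\mu$. Since $\gamma\le\frac12$ and $\mu\le n$, both $a(n+j)$ and $a(n+j-1)$ are at most
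\[
C(n+\abs j)^\gamma=C\mu(1+\abs j/n)^\gamma\le C\mu\,p(j)^{1/2}.
\]
Hence \eqref{rec} gives
\[
\mu\,p(j)\abs{x(j)}=(\mu+\abs j)\abs{x(j)}\le C\mu\,p(j)^{1/2}\bigl(\abs{x(j-1)}+\abs{x(j)}+\abs{x(j+1)}\bigr).
\]
As $p(j)\le2p(j\pm1)$, it follows that $\norm{p^{s+1/2}x}\le C2^s\norm{p^sx}$ for every $s\ge0$. Iterating from $s=0$, we see that $x$ decays faster than any power and that
\begin{equation}\label{loc}
\norm{p^2x}\le C.
\end{equation}

\subsection{An equation on the circle}

For all $j\in\Z$,
\begin{equation}\label{taylor}
\abs{a(n+j)-a(n)-j\,\delta a(n)}\le Cn^{\gamma-2}j^2.
\end{equation}
Indeed, for $\abs j\le n/2$ this follows by summing the bound on $\delta^2a$ twice. For $\abs j>n/2$, each of the three terms on the left obeys the bound separately.

Now $n^{\gamma-2}j^2\le\mu^{-3}j^2\le\mu^{-1}p(j)^2$ and $\abs B\le C/\mu$. So \eqref{taylor} implies
\[
\abs{ta(n+j)-A-B(j+1)}+\abs{ta(n+j-1)-A-B(j-1)}\le C\mu^{-1}p(j)^2.
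\]
In \eqref{rec} we replace $ta(n+j)$ by $A+B(j+1)$, and $ta(n+j-1)$ by $A+B(j-1)$. By \eqref{loc}, the resulting error has $l^2$ norm at most $C/\mu$. Thus the smooth function $f(\xi)\coloneqq\sum_jx(j)\eul^{\ii j\xi}$ has norm $1$ and satisfies
\begin{equation}\label{f}
(1+2B\cos\xi)Df+(2A\cos\xi+n-\lambda)f+tv(n+D)f=\ord(\mu^{-1})\quad\text{in }L^2(\T).
\end{equation}

\subsection{End of the proof}

Put $u\coloneqq\eul^{-\ii\varphi}f$. Then $\norm u=1$ and $Df=\eul^{\ii\varphi}(Du+\varphi'u)$. Since $\varphi'=-2A\cos\xi+2AB\cos2\xi$, we have
\[
(1+2B\cos\xi)\varphi'+2A\cos\xi=-2AB+4AB^2\cos\xi\cos2\xi=-2AB+\ord(\mu^{-1})
\]
by \eqref{AB}. Recalling that $z=\lambda-n+2AB$, we can rewrite \eqref{f} as
\[
(1+2B\cos\xi)Du+Tu-zu=\ord(\mu^{-1})\quad\text{in }L^2(\T).
\]
For $n\ge n_0$ we have $\abs B\le\frac14$. Since $\norm T\le C$ and $\abs z\le\frac12$, this equation shows that $\norm{Du}\le C$, and hence $\norm u_1\le C$. The term $2B\cos\xi\,Du$ is then $\ord(\mu^{-1})$ as well, and so $\norm{(D+T-z)u}\le C/\mu$.\qed

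\end{document}
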